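\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=4pt}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}

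\title[Elements of bounded size]{Elements of bounded size in solvable extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Northcott theorem for solvable extensions of finite exponent of a global function field $K$, with the size (house and denominator together) in place of the Weil height. The ramification is unrestricted. In particular, the compositum of all extensions of $K$ of degree at most four has only finitely many integral elements of bounded house. This answers the integral function-field form of a question of Bombieri and Zannier in its first two nonabelian cases. The same finiteness holds for solvable $p$-adic Lie extensions with finite constant field, where $p$ is the characteristic. For all these fields we deduce Narkiewicz's property on polynomial mappings and a Mordell--Weil theorem for Drinfeld modules.
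\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
A field of algebraic numbers has the Northcott property if it has finitely many elements of bounded Weil height. For a global field $K$, let $K^{(d)}$ be the compositum of all its extensions of degree at most $d$. When $K$ is a number field, Bombieri and Zannier \cite{BZ01} proved the Northcott property for the maximal abelian subextension of $K^{(d)}$, and hence for $K^{(2)}$. They asked whether $K^{(d)}$ has it for $d\ge3$. A weaker form of the question asks whether $K^{(d)}$ has finitely many integers of bounded house. Both forms make sense over a global function field, and the second is the subject of this paper.

The abelian argument has two parts. An element of bounded height cannot generate a field ramified at a large prime, and only finitely many extensions of bounded degree are unramified outside a given finite set. The first part uses the normality of inertia groups, which is lost for $d\ge3$. In characteristic $p$ the second part fails as soon as $d\ge p$: the equations $y^p-y=t^m$ give infinitely many cyclic extensions of $\F_q(t)$ ramified at one place. Thus even the abelian case needs a different argument over function fields.

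Theorem~\ref{thm:B} gives the finiteness for $d\le4$ in every positive characteristic, and for the solvable part of $K^{(d)}$ for all $d$. It follows from a relative statement, Theorem~\ref{thm:A}, according to which the finiteness passes from any algebraic extension of $K$ to its solvable extensions of finite exponent. Since the base field may be infinite over $K$, the abelian case can be iterated.

These results fall short of the original question. We prove nothing about number fields or about the Weil height, and for $d\ge5$ we do not treat all of $K^{(d)}$. Remark~\ref{rem:scope} identifies the steps at which these restrictions arise.

One motivation is a conjecture of Narkiewicz \cite{Nar63} that no polynomial of degree at least two maps an infinite subset of $\Q^{(d)}$ onto itself. Its relation to the Northcott property is studied in \cite{DZ08,CW13}. The finiteness proved here suffices for the function-field statement with $d\le4$. It also extends Poonen's structure theorem for the points of a Drinfeld module over a global field \cite{Poo95} to our infinite extensions; see Theorem~\ref{thm:C}.

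The closest earlier results concern number fields. Widmer \cite{Wid11} gives a criterion for the Northcott property in terms of rapidly growing discriminants, and Checcoli--Widmer \cite{CW13} construct nonabelian examples. Pazuki--Technau--Widmer \cite{PTW22} study the corresponding finiteness questions for the house. Man--Technau--Widmer--Yatsyna \cite{MTWY26} prove the Northcott property for a subring of $\Q^{(3)}$ generated by rings of integers, and \cite{Nor26} gives a criterion and new examples inside $\Q^{(3)}$ and $\Q^{(4)}$. A positive answer for all $d$ was announced in \cite{Cas26}, but the later papers \cite{MTWY26,Nor26} treat the question as open. None of these results is used below.

\subsection{Setup and notation}\label{subsec:setup}
Let $K$ be a global function field of characteristic $p$, with constant field $\F_q$. All extensions of $K$ are taken inside an algebraic closure $\Kbar$. The \emph{constant field} of an extension $L$ is $L\cap\Fbar$. A profinite group is \emph{solvable} if its closed derived series reaches the identity after finitely many steps.

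\paragraph{Size.}
For a place $v$ of $K$, put $|x|_v=q^{-\deg(v)\operatorname{ord}_v(x)}$. We write $w\mid v$ if $|\cdot|_w$ is an absolute value on $\Kbar$ extending $|\cdot|_v$, and we put $\log^+x=\log\max\{1,x\}$.

\begin{definition}\label{def:size}
The \emph{size} of $\alpha\in\Kbar$ is
\[
 s(\alpha)=\sum_v s_v(\alpha),\qquad
 s_v(\alpha)=\max_{w\mid v}\log^+|\alpha|_w .
\]
For an extension $L/K$ and $T\ge0$, put
\[
 B_L(T)=\{\alpha\in L:s(\alpha)\le T\}.
\]
The field $L$ has \emph{property} (S) if $B_L(T)$ is finite for every $T$.
\end{definition}

The sum is finite because $\alpha$ is integral at almost every place. The Weil height $h(\alpha)$ is obtained by replacing each maximum by the average over the conjugates of $\alpha$, so
\[
 h(\alpha)\le s(\alpha)\le[K(\alpha):K]\,h(\alpha).
\]
The Northcott property therefore implies (S). If $K=\F_q(t)$ and $\alpha$ is integral over $\F_q[t]$, then $s(\alpha)$ is the logarithm of the house of $\alpha$, that is, of the largest absolute value at infinity of a conjugate. In general, (S) gives finiteness for the elements that are integral outside a fixed finite set of places and have bounded conjugates at those places.

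The field $K$ has (S). Indeed, for $\alpha\in K$ the size is $\log q$ times the degree of the pole divisor. There are finitely many effective divisors of bounded degree, and each has a finite Riemann--Roch space.

\subsection{Main results}
\begin{maintheorem}[Ascent through solvable extensions]\label{thm:A}
Let $F$ be an algebraic extension of $K$ with property \textup{(S)}, and let $L/F$ be a Galois extension with solvable group $G$. Then $L$ has \textup{(S)} in each of the following cases:
\begin{enumerate}
\item $G$ has finite exponent;
\item $G$ is a $p$-adic Lie group and the constant field of $L$ is finite.
\end{enumerate}
\end{maintheorem}

Solvability alone is not enough, even for abelian pro-$p$ extensions with finite constant field; see Remark~\ref{rem:carlitz}.

\begin{maintheorem}[Composita of bounded degree]\label{thm:B}
For $d\le4$, the field $K^{(d)}$ has property \textup{(S)}. For every $d$, the compositum of all finite solvable Galois extensions of $K$ contained in $K^{(d)}$ has property \textup{(S)}.
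\end{maintheorem}

The next statement applies in particular to the fields in Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{maintheorem}[Polynomial mappings]\label{thm:C}
Let $L$ have property \textup{(S)}, and let $f\in L[x]$ have degree at least two.
\begin{enumerate}
\item The polynomial $f$ has finitely many preperiodic points in $L$, and every subset $\Sigma\subseteq L$ with $f(\Sigma)=\Sigma$ is finite.
\item Suppose that $f$ is additive, and make $L$ an $\F_p[z]$-module by $z\cdot x=f(x)$. Then $L$ is the direct sum of a finite module and a free module.
\end{enumerate}
\end{maintheorem}

\subsection{Strategy of proof}
In characteristic $p$, a linear combination of conjugates of $\alpha$ with constant coefficients has size at most $s(\alpha)$, however many conjugates occur. We use this to produce elements of bounded size in the base field, and from these we bound the degree of $\alpha$.
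\begin{enumerate}
\item Over a field with (S), there are finitely many elements of bounded size and bounded degree; see Section~\ref{sec:size}.
\item In an abelian extension of prime exponent $\ell\ne p$, the Lagrange resolvents of $\alpha$ are $\ell$th roots of elements of bounded size in the base; see Section~\ref{subsec:kummer}.
\item In exponent $p$ there is no decomposition into eigenvectors. We filter the extension by the number of difference operators needed to annihilate an element. Each step of the filtration meets $B_L(T)$ in a finite set, and the first step bounds the number of steps that occur; see Section~\ref{subsec:AS}.
\item In a $\Z_p$-extension, infinitely many elements of bounded size give a solution of a rank-one Frobenius equation. Multiplying by a solution for the inverse character descends the equation to a global field and shows that it is unramified; see Section~\ref{sec:Zp}.
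\end{enumerate}
Section~\ref{sec:assembly} combines these steps and derives the applications.

\section{Size and relative degree}\label{sec:size}
We record the two estimates that are used at every step of a tower.

\subsection{Polynomials in conjugates}
\begin{lemma}\label{lem:poly}
Let $\alpha_1,\ldots,\alpha_m$ be conjugates over $K$ of an element $\alpha\in\Kbar$, and let $P\in\Fbar[x_1,\ldots,x_m]$ have total degree at most $n$. Then
\[
 s\bigl(P(\alpha_1,\ldots,\alpha_m)\bigr)\le n\,s(\alpha).
\]
\end{lemma}
\begin{proof}
The group $\Aut(\Kbar/K)$ permutes the absolute values $w\mid v$, so $s_v(\alpha_i)=s_v(\alpha)$ for every $i$. Nonzero elements of $\Fbar$ have absolute value one. The ultrametric inequality now gives
\[
 \log^+|P(\alpha_1,\ldots,\alpha_m)|_w\le n\,s_v(\alpha)\qquad(w\mid v).
\]
Take the maximum over $w$ and sum over $v$.
\end{proof}

\subsection{Elements of bounded degree}
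The next argument is the one by which the Northcott property passes to finite extensions; compare \cite{DZ08}.

\begin{lemma}\label{lem:degree}
Suppose that $F$ has \textup{(S)}. For $n\ge1$ and $T\ge0$,
\[
 \#\{\alpha\in\Kbar:[F(\alpha):F]\le n,\ s(\alpha)\le T\}
 \le n^2\bigl(\#B_F(nT)\bigr)^n.
\]
In particular, every finite extension of $F$ has \textup{(S)}.
\end{lemma}
\begin{proof}
The roots of the minimal polynomial of $\alpha$ over $F$, counted with multiplicity, are conjugates of $\alpha$ over $K$. By Lemma~\ref{lem:poly}, its coefficients lie in $B_F(nT)$. There are at most $n(\#B_F(nT))^n$ monic polynomials of degree between $1$ and $n$ with such coefficients, and each has at most $n$ roots.
\end{proof}

\section{Abelian steps of prime exponent}\label{sec:prime}
Throughout this section, $F$ has (S) and $L/F$ is an abelian extension of prime exponent, possibly infinite. We show that $L$ has (S), treating separately the exponent $p$.

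\subsection{Exponent different from the characteristic}\label{subsec:kummer}
The proof rests on the fact that the $\ell$th powers of eigenvectors are invariants. In invariant theory, the same fact shows that the nullcone of an abelian group is cut out in degree at most the exponent, whatever the order of the group; see \cite{CD13}.

\begin{proposition}\label{prop:kummer}
If $\Gal(L/F)$ is killed by a prime $\ell\ne p$, then $L$ has \textup{(S)}.
\end{proposition}
\begin{proof}
The field $F'=F(\mu_\ell)$ has (S) by Lemma~\ref{lem:degree}. Fix $T$, and let $E$ be the finite extension of $F'$ generated by the $\ell$th roots of the elements of $B_{F'}(\ell T)$.

Let $\alpha\in B_L(T)$ and put $A=\Gal(F'(\alpha)/F')$. This is a finite abelian group killed by $\ell$, so its order is invertible in $\F_p$. For a character $\chi:A\to\mu_\ell$, set
\[
 \alpha_\chi=\frac1{\#A}\sum_{\sigma\in A}\chi(\sigma)^{-1}\sigma\alpha.
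\]
Then $\alpha=\sum_\chi\alpha_\chi$ and $\sigma\alpha_\chi=\chi(\sigma)\alpha_\chi$. Hence $\alpha_\chi^\ell\in F'$, and Lemma~\ref{lem:poly} gives $s(\alpha_\chi^\ell)\le\ell T$. It follows that $\alpha\in E$. Thus $B_L(T)\subseteq B_E(T)$, which is finite by Lemma~\ref{lem:degree}.
\end{proof}

\subsection{Exponent equal to the characteristic}\label{subsec:AS}
Now suppose that $A=\Gal(L/F)$ is killed by $p$. For $\sigma\in A$, let $\Delta_\sigma=\sigma-1$, acting on $L$. These operators commute, and
\begin{equation}\label{eq:differences}
 \Delta_{\sigma\tau}=\Delta_\sigma+\Delta_\tau+\Delta_\sigma\Delta_\tau,
 \qquad
 \Delta_\sigma^p=\sigma^p-1=0.
\end{equation}
By Lemma~\ref{lem:poly}, each $\Delta_\sigma$ maps $B_L(T)$ into itself.

For $n\ge0$, let $L_n$ be the set of elements of $L$ killed by every product of $n+1$ operators $\Delta_\sigma$. Thus $L_0=F$, and $\Delta_\sigma L_n\subseteq L_{n-1}$ for $n\ge1$. These sets exhaust $L$. Indeed, if $\Gal(F(\alpha)/F)$ has $m$ generators, then \eqref{eq:differences} shows that $\alpha\in L_{m(p-1)}$.

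\begin{lemma}\label{lem:layers}
For every $n$ and $T$, the set $B_L(T)\cap L_n$ is finite.
\end{lemma}
\begin{proof}
For $n=0$ this is the hypothesis on $F$. Let $n\ge1$ and $\alpha\in B_L(T)\cap L_n$. Every conjugate of $\alpha$ over $F$ has the form $\alpha+\Delta_\sigma\alpha$, with $\Delta_\sigma\alpha\in B_L(T)\cap L_{n-1}$. Therefore
\[
 [F(\alpha):F]\le\#\bigl(B_L(T)\cap L_{n-1}\bigr).
\]
The right side is finite by induction, so Lemma~\ref{lem:degree} applies.
\end{proof}

It remains to bound the steps of the filtration that occur. We use the classical polarization of a polynomial map by its top differences.

\begin{lemma}[Bound for the filtration]\label{lem:depth}
Let $E$ be the finite extension of $F$ generated by $B_L(T)\cap L_1$, and write $[E:F]=p^k$. Then
\[
 B_L(T)\subseteq L_{k(p-1)}.
\]
\end{lemma}
\begin{proof}
Let $\alpha\in B_L(T)$, and let $n$ be the least integer with $\alpha\in L_n$. We may assume that $n\ge1$. By minimality, the symmetric function
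\[
 \lambda(\sigma_1,\ldots,\sigma_n)=\Delta_{\sigma_1}\cdots\Delta_{\sigma_n}\alpha
\]
on $A^n$ is not identically zero. Since every product of $n+1$ differences kills $\alpha$, the first identity in \eqref{eq:differences} shows that $\lambda$ is a homomorphism in each variable.

For all $\sigma_2,\ldots,\sigma_n\in A$, one has
\[
 \Delta_{\sigma_2}\cdots\Delta_{\sigma_n}\alpha\in B_L(T)\cap L_1\subseteq E.
\]
Hence $\lambda$ vanishes whenever $\sigma_1\in\Gal(L/E)$. By symmetry, $\lambda$ factors through a multilinear map on $\Gal(E/F)^n$.

Choose $\tau_1,\ldots,\tau_k\in A$ lifting a basis of the $\F_p$-vector space $\Gal(E/F)$. A nonzero multilinear map is nonzero on some tuple of basis vectors. Thus
\[
 \Delta_{\tau_1}^{e_1}\cdots\Delta_{\tau_k}^{e_k}\alpha\ne0
\]
for some integers $e_i\ge0$ with sum $n$. The second identity in \eqref{eq:differences} forces $e_i\le p-1$ for every $i$, so $n\le k(p-1)$.
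\end{proof}

\begin{proposition}\label{prop:AS}
If $\Gal(L/F)$ is killed by $p$, then $L$ has \textup{(S)}.
\end{proposition}
\begin{proof}
Combine Lemmas~\ref{lem:layers} and~\ref{lem:depth}.
\end{proof}

\section{Procyclic steps}\label{sec:Zp}
Let $F$ have (S), and let $L/F$ be Galois with group $\Z_p$ and topological generator $\gamma$. The operator $\gamma-1$ is no longer nilpotent, so Lemma~\ref{lem:depth} has no direct analogue. We show instead that a failure of (S) forces the constant field of $L$ to be infinite.

\subsection{A rank-one Frobenius equation}
We collect elements of bounded size into a generating series, in the manner of the Anderson--Thakur function for Carlitz torsion \cite{AT90}. Galois automorphisms act on power series in a variable $X$ through their coefficients. Let $\varphi$ be the ring endomorphism
\[
 \varphi\Bigl(\sum_jc_jX^j\Bigr)=\sum_jc_j^pX^j .
\]

\begin{lemma}\label{lem:series}
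If $B_L(T)$ is infinite, there is a series $u=\sum_{j\ge0}\alpha_jX^j$ such that
\[
 \alpha_j\in B_L(T),\qquad \alpha_0\in F^\times,\qquad \gamma u=(1+X)u.
\]
\end{lemma}
\begin{proof}
Put $\Delta=\gamma-1$. Since $\Delta^{p^m}=\gamma^{p^m}-1$, every element of $L$ is killed by a power of $\Delta$, and the kernel of each power lies in a finite extension of $F$. Let $Y_j$ be the set of elements of $B_L(T)$ killed by $\Delta^{j+1}$ but not by $\Delta^j$. Each $Y_j$ is finite by Lemma~\ref{lem:degree}, so infinitely many are nonempty. By Lemma~\ref{lem:poly}, $\Delta$ maps $Y_j$ into $Y_{j-1}$ for $j\ge1$. Hence all the $Y_j$ are nonempty, and so is their inverse limit.

An element $(\alpha_j)$ of this limit satisfies $\alpha_0\ne0$, $\Delta\alpha_0=0$, and $\Delta\alpha_j=\alpha_{j-1}$ for $j\ge1$. These relations say that $\Delta u=Xu$.
\end{proof}

For such a series, put
\[
 u^*(X)=u\bigl((1+X)^{-1}-1\bigr).
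\]
The substitution has coefficients in $\F_p$, so it commutes with $\gamma$, and $\gamma u^*=(1+X)^{-1}u^*$.

\begin{lemma}[Descent to a global field]\label{lem:descent}
The coefficients of $uu^*$ lie in a finite set. There is a finite extension $K_1/K$ contained in $F$ such that $E=K_1(\alpha_0,\alpha_1,\ldots)$ is an infinite abelian extension of $K_1$, and
\[
 \chi(\tau)=\tau(u)/u
\]
defines an injective homomorphism $\chi:\Gal(E/K_1)\to1+X\F_p[[X]]$.
\end{lemma}
\begin{proof}
The series $a=uu^*$ and $b=\varphi(u)u^*$ are fixed by $\gamma$, so they lie in $F[[X]]$. The elements $\alpha_0,\ldots,\alpha_j$ are $\F_p$-linear combinations of conjugates of $\alpha_j$. The coefficients of $X^j$ in $a$ and $b$ are therefore polynomials over $\F_p$ of degree at most $p+1$ in those conjugates. By Lemma~\ref{lem:poly}, they lie in the finite set $B_F((p+1)T)$.

Let $K_1$ be generated over $K$ by this set; it contains $\alpha_0$. Since $a(0)=\alpha_0^2\ne0$, we have
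\begin{equation}\label{eq:frobenius}
 \varphi(u)=\Phi u,\qquad \Phi=b/a\in K_1[[X]],\qquad \Phi(0)=\alpha_0^{p-1}.
\end{equation}
Comparing coefficients gives
\[
 \alpha_j^p-\alpha_0^{p-1}\alpha_j\in K_1(\alpha_0,\ldots,\alpha_{j-1}),
\]
so $E/K_1$ is separable.

Let $\tau$ belong to the absolute Galois group of $K_1$. By \eqref{eq:frobenius}, the series $\tau(u)/u$ is fixed by $\varphi$. Its constant term is one, so it belongs to $1+X\F_p[[X]]$. Consequently $\tau E\subseteq E$, and $\chi$ is an injective homomorphism on $\Gal(E/K_1)$. Its image is abelian, and it is infinite because $\chi(\gamma|_E)=1+X$.
\end{proof}

\subsection{Absence of ramification}
A bounded power series over a nondiscretely valued field need not have a coefficient of largest absolute value. For $u$, such a coefficient exists because of the first assertion of Lemma~\ref{lem:descent}.

\begin{lemma}\label{lem:unramified}
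The extension $E/K_1$ is unramified at every place.
\end{lemma}
\begin{proof}
Fix a place $v$ of $K$ and an absolute value $w\mid v$. All coefficients of $u$ and $u^*$ have absolute value at most $e^T$. For a nonzero series $c=\sum c_jX^j$ with bounded coefficients and for $0<\rho<1$, let $N_\rho(c)$ be the least index at which $|c_j|_w\rho^j$ is maximal. The ultrametric inequality gives
\[
 N_\rho(uu^*)=N_\rho(u)+N_\rho(u^*).
\]

The series $a=uu^*$ has finitely many distinct coefficients, so there is an index $J$ at which $|a_j|_w$ is maximal. For every $\rho<1$ we then have $N_\rho(u)\le N_\rho(a)\le J$. Hence
\[
 |\alpha_j|_w\rho^j\le\max_{i\le J}|\alpha_i|_w\qquad(j\ge0).
\]
Letting $\rho$ tend to one, we find an index $i\le J$ with $|\alpha_j|_w\le|\alpha_i|_w$ for all $j$. The series $u/\alpha_i$ thus has integral coefficients and a nonzero reduction $\bar u$ over the residue field of $E$ at $w$.

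Let $\tau\in\Gal(E/K_1)$ lie in the inertia group at $w$. Reducing the identity
\[
 \tau(u/\alpha_i)=\frac{\alpha_i}{\tau\alpha_i}\,\chi(\tau)\,\frac{u}{\alpha_i}
\]
gives $\bar u=\kappa\,\chi(\tau)\bar u$, where $\kappa$ is the residue of the unit $\alpha_i/\tau\alpha_i$. A power series ring over a field is a domain, so $\chi(\tau)$ is constant. Thus $\chi(\tau)=1$ and $\tau=1$.
\end{proof}

\begin{proposition}\label{prop:Zp}
If the constant field of $L$ is finite, then $L$ has \textup{(S)}.
\end{proposition}
\begin{proof}
Suppose that $L$ does not have (S). Lemmas~\ref{lem:series}, \ref{lem:descent} and~\ref{lem:unramified} give a global field $K_1$ and an infinite unramified abelian extension $E/K_1$ with $E\subseteq L$. The constant field $\F$ of $E$ is finite.

By class field theory and the finiteness of the group of divisor classes of degree zero, the maximal unramified abelian extension of $K_1$ is finite over $K_1\Fbar$ \cite[Chapter~VI]{Ser88}. Since $E$ is linearly disjoint from $\Fbar$ over $\F$,
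\[
 [E:K_1\F]=[E\Fbar:K_1\Fbar]<\infty.
\]
This contradicts the infinitude of $E/K_1$.
\end{proof}

\begin{remark}[The Carlitz tower]\label{rem:carlitz}
An arbitrary abelian pro-$p$ extension with finite constant field need not have (S). Take $K=\F_p(t)$, put $u_0=1$, and choose $u_j$ with $u_j^p-u_j=tu_{j-1}$. These elements are integral over $\F_p[t]$. At every absolute value above infinity, induction gives
\[
 |u_j|=|t|^{(1-p^{-j})/(p-1)}.
\]
They are therefore distinct and of bounded size. The exponent has denominator $p^j$, so the field they generate is totally ramified at infinity and has constant field $\F_p$. The series $u=\sum u_jX^j$ satisfies $\varphi(u)=(1+tX)u$. As in Lemma~\ref{lem:descent}, this field is Galois over $K$ and its group embeds in $1+X\F_p[[X]]$.
\end{remark}

\section{Assembly of the main theorems}\label{sec:assembly}
\subsection{Solvable quotients of subdirect products}
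To apply Theorem~\ref{thm:A} to the solvable part of $K^{(d)}$, we need a bound for its derived length.

\begin{lemma}\label{lem:group}
Let $G$ be a subgroup of a finite product of copies of the symmetric group $S_d$. Every solvable quotient of $G$ has exponent dividing $d!$ and derived length at most $r=\lceil\log_2 d!\rceil$.
\end{lemma}
\begin{proof}
The assertion about the exponent is clear. Let $H_i$ be the projection of $G$ to the $i$th factor. Choose a chief series of $H_i$, and repeat its last term to write it as
\[
 H_i=N_{i,0}\supseteq N_{i,1}\supseteq\cdots\supseteq N_{i,r}=1.
\]
Put $G_j=G\cap\prod_iN_{i,j}$ and $Q_j=G_j/G_{j+1}$. Then $Q_j$ embeds in $\prod_iN_{i,j}/N_{i,j+1}$. Its image in the $i$th factor is normalized by $H_i$, so it is trivial or the whole factor. Each chief factor is a product of simple groups. Hence $Q_j$ is a subdirect product of simple groups.

The commutator subgroup of $Q_j$ projects trivially to the abelian simple factors and onto the nonabelian ones. A subdirect product of nonabelian simple groups is isomorphic to a direct product of some of them, by Goursat's lemma and induction. Thus $[Q_j,Q_j]$ is perfect, and every solvable quotient of $Q_j$ is abelian. In a solvable quotient of $G$, the images of the $G_j$ therefore form a series of length $r$ with abelian factors.
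\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The closed derived series of $G$ divides $L/F$ into finitely many abelian steps.

In case~(1), the group $A$ of each step has finite exponent. Passing repeatedly from $A$ to the closed subgroup of $\ell$th powers, for a prime $\ell$ dividing the exponent, divides that step into finitely many abelian steps of prime exponent. Apply Propositions~\ref{prop:kummer} and~\ref{prop:AS} in turn, starting from $F$.

In case~(2), closed subgroups and Hausdorff quotients of compact $p$-adic Lie groups are again such groups \cite[Chapter~9]{DDMS}. The group of each abelian step is therefore the product of a finite group and finitely many copies of $\Z_p$. Every intermediate field has finite constant field. Apply Lemma~\ref{lem:degree} to the finite steps and Proposition~\ref{prop:Zp} to the others.
\end{proof}

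\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $M$ be the compositum of the separable extensions of $K$ of degree at most $d$. It is Galois over $K$. Choose $a$ with $p^a\ge d$. The map $\alpha\mapsto\alpha^{p^a}$ embeds $K^{(d)}$ in $M$ and multiplies sizes by $p^a$. Thus $M$ is the maximal separable subextension of $K^{(d)}$, and $K^{(d)}$ has (S) if $M$ does.

The Galois group of a finite Galois subextension of $M/K$ is a quotient of a subgroup of a finite product of copies of $S_d$. By Lemma~\ref{lem:group}, the compositum of the solvable ones has a solvable Galois group of finite exponent. It has (S) by Theorem~\ref{thm:A}. For $d\le4$ the group $S_d$ is solvable, so this compositum is $M$.
\end{proof}

The deduction of Theorem~\ref{thm:C} follows the arguments for the Weil height in \cite{DZ08} and the use of local canonical heights in \cite{Poo95}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
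Write $f=\sum_{i=0}^na_ix^i$ with $a_n\ne0$ and $n\ge2$. For each $w$, one has $|f(x)|_w=|a_n|_w|x|_w^n$ as soon as $|x|_w>\max_i|a_i/a_n|_w$. Together with the ultrametric inequality, this gives constants $c_v\ge0$, zero for almost all $v$, such that
\begin{equation}\label{eq:local}
 \bigl|\log^+|f(x)|_w-n\log^+|x|_w\bigr|\le c_v
 \qquad(x\in\Kbar,\ w\mid v).
\end{equation}
Put $C=\sum_vc_v$. Then $s(f(x))\ge2s(x)-C$ for every $x$.

\smallskip\noindent\emph{Invariant sets.}
If $s(x)>C$, the sizes of the iterates of $x$ increase strictly. All preperiodic points in $L$ therefore lie in the finite set $B_L(C)$.

Suppose that $f(\Sigma)=\Sigma$ and $x_0\in\Sigma$. Choose $x_j\in\Sigma$ with $f(x_j)=x_{j-1}$. Since $s(x_j)\le(s(x_{j-1})+C)/2$, all the $x_j$ have size at most $\max\{s(x_0),C\}$. Hence $x_i=x_j$ for some $i<j$. Then $x_j$ is periodic, and so is $x_0$. Thus $\Sigma$ consists of periodic points and is finite.

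\smallskip\noindent\emph{Additive polynomials.}
By \eqref{eq:local}, the limit
\[
 g_w(x)=\lim_{j\to\infty}n^{-j}\log^+|f^{\circ j}(x)|_w
\]
exists and differs from $\log^+|x|_w$ by at most $c_v$. It satisfies $g_w(f(x))=n\,g_w(x)$. When $f$ is additive, it is invariant under $\F_p^\times$ and satisfies $g_w(x+y)\le\max\{g_w(x),g_w(y)\}$. Consequently
\[
 g_w(b\cdot x)=n^{\deg b}g_w(x)\qquad(0\ne b\in\F_p[z]).
\]

Let $\Lambda\subseteq L$ be the submodule generated by $\lambda_1,\ldots,\lambda_m$, and let $\Lambda'$ be the set of $x\in L$ with a multiple $b\cdot x$ in $\Lambda$ for some $b\ne0$. Write $b\cdot x=\sum_ib_i\cdot\lambda_i$. After changing $x$ by an element of $\Lambda$, we may assume that $\deg b_i<\deg b$ for all $i$. Then $g_w(x)\le\max_ig_w(\lambda_i)$ for every $w$, and so
\[
 s(x)\le\sum_is(\lambda_i)+2C.
\]
It follows that $\Lambda'/\Lambda$ is finite.

Taking $\Lambda=0$ shows that the torsion submodule of $L$ is finite. Since $L$ is countable, its quotient by the torsion is the union of an increasing sequence of saturated finitely generated submodules. These submodules and their successive quotients are finitely generated and torsion-free over $\F_p[z]$, hence free. The union is therefore free, and the torsion submodule splits off.
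\end{proof}

Theorem~\ref{thm:A} also has the following geometric form.

\begin{corollary}\label{cor:sections}
Let $C$ be the smooth projective curve with function field $K$, let $D$ be an effective divisor on $C$, and fix $n,r\ge1$. The number of elements of $H^0(Y,\pi^*\mathcal O(D))$ is bounded as $\pi:Y\to C$ ranges over all smooth connected Galois covers, with arbitrary ramification, whose group has exponent dividing $n$ and derived length at most $r$.
\end{corollary}
\begin{proof}
The compositum $L$ of the function fields of these covers has a Galois group of exponent dividing $n$ and derived length at most $r$. Every section in question is an element of $B_L(\deg D\cdot\log q)$, which is finite by Theorem~\ref{thm:A}.
\end{proof}

\subsection{Dependence of the bounds}
The proof of Theorem~\ref{thm:A}(1) is effective. Write $N_F(T)=\#B_F(T)$. In an abelian step of exponent $\ell\ne p$, the set $B_L(T)$ lies in an extension of $F'=F(\mu_\ell)$ of degree at most $\ell^{N_{F'}(\ell T)}$, and Lemma~\ref{lem:degree} bounds its cardinality. In an abelian step of exponent $p$, define
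\[
 b_0=N_F(T),\qquad b_{j+1}=b_j^2\,N_F(b_jT)^{b_j}.
\]
The proof of Lemma~\ref{lem:layers} gives $\#(B_L(T)\cap L_j)\le b_j$. The field $E$ of Lemma~\ref{lem:depth} is generated by at most $b_1$ elements of degree at most $b_0$. Hence $p^k\le b_0^{b_1}$ and $N_L(T)\le b_{k(p-1)}$.

Iterating these estimates bounds $N_L$ in terms of $N_F$, the exponent, and the derived length. In particular, the bounds in Theorem~\ref{thm:B} can be computed from $K$, $d$ and $T$. We make no attempt to optimize them.

\begin{remark}[Scope of the argument]\label{rem:scope}
All the steps depend on the independence of Lemma~\ref{lem:poly} from the number of conjugates. This fails for the Weil height, because different conjugates can have poles at different places. It also fails over number fields: sums of conjugates grow at the archimedean places, and the factor $1/\#A$ in Proposition~\ref{prop:kummer} introduces unbounded denominators.

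For $d\ge5$, the series in Lemma~\ref{lem:group} has further steps whose groups are products of nonabelian simple groups of bounded order. We do not know whether (S) passes through an infinite step of this kind. The argument thus leaves open property (S) for $K^{(d)}$ with $d\ge5$, as well as the original question of Bombieri and Zannier.
\end{remark}

\end{document}
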